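\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Stability of quasiregular curves in products]{A short proof of stability for quasiregular curves in product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Heikkil\"a, Pankka, and Prywes: for $n\ge 3$, a non-constant quasiregular curve $F=(f_1,\ldots,f_k)$ of small distortion into a product of oriented Riemannian $n$-manifolds is dominated by one of its coordinate maps, and this map is a quasiregular local homeomorphism.

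The proof rests on the observation that, in charts, every sum $R_1f_1+\cdots+R_kf_k$ of rotated coordinate maps is quasiregular. It also gives an explicit bound: a dominating quasiregular coordinate exists whenever the distortion is at most $1+1/(6k)$. The Liouville theorem and the local embedding theorem for these curves follow.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the stability of Liouville's theorem for quasiregular curves in product manifolds. We show that it reduces, by a connectedness argument, to basic properties of quasiregular mappings of $\R^n$. We first fix the terminology.

Throughout, $M$ is a connected oriented Riemannian $n$-manifold and $N=N_1\times\cdots\times N_k$ is a Riemannian product of oriented Riemannian $n$-manifolds. We write $\vol_N^\times$ for the sum of the pull-backs to $N$ of the volume forms of the factors. A continuous map $F=(f_1,\ldots,f_k)\colon M\to N$ of class $W^{1,n}_\loc$ is a \emph{$K$-quasiregular $\vol_N^\times$-curve}, where $K\ge1$, if
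\[
\norm{DF}^n\le K(\star F^*\vol_N^\times)=K(J_{f_1}+\cdots+J_{f_k})
\]
almost everywhere. Here $\norm{\cdot}$ is the operator norm and $J_{f_i}$ is the Jacobian determinant. Curves with $K=1$ are called \emph{calibrated}, and for $k=1$ the definition is that of a \emph{$K$-quasiregular map}. Quasiregular curves for general forms were introduced by Pankka \cite{Pankka}.

\subsection{Stability of Liouville's theorem}

Heikkil\"a, Pankka, and Prywes \cite[Theorems 1.7 and 11.1]{HPP} proved that, for $n\ge3$, a curve of small distortion follows a single factor of $N$. We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $k\ge1$, and $K\ge1$. Suppose that $Q=K^{n/(n-2)}$ satisfies
\begin{equation}\label{eq:Q}
(k-1)(Q^2-1)<1,
\end{equation}
and let $F=(f_1,\ldots,f_k)\colon M\to N$ be a non-constant $K$-quasiregular $\vol_N^\times$-curve. Then there is exactly one index $i_0$ for which
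\begin{equation}\label{eq:main}
0<\norm{DF}^n\le QJ_{f_{i_0}}\quad\text{almost everywhere in }M.
\end{equation}
The map $f_{i_0}$ is $Q$-quasiregular and, almost everywhere,
\begin{equation}\label{eq:estimates}
\norm{DF}\le Q^{1/n}\norm{Df_{i_0}}
\quad\text{and}\quad
\norm{Df_j}\le\sqrt{1-Q^{-2}}\,\norm{DF}\quad\text{for }j\ne i_0.
\end{equation}
Moreover, there is $Q_0=Q_0(n)>1$ such that $f_{i_0}$ is a local homeomorphism if $Q<Q_0$.
\end{theorem}

Condition \eqref{eq:Q} holds in all dimensions $n\ge 3$ if $K\le1+1/(6k)$, since then $Q^2\le K^6<e^{1/k}$ and $e^{-1/k}>1-1/k$. The bound on the distortion in \cite{HPP} comes from a compactness argument and is not explicit. The estimates of \cite[Theorem 11.1]{HPP}, which are stated in terms of a parameter $\varepsilon>0$, follow from Theorem \ref{thm:main} once $K$ is so close to $1$ that also $Q\le1+\sqrt\varepsilon$.

\begin{remark}
Uniqueness of the index, here as in the proof in \cite{HPP}, means uniqueness of the \emph{dominating} coordinate. Other coordinates may be quasiregular local homeomorphisms as well, as the wording of \cite[Theorem 1.7]{HPP} would seem to exclude. For instance, the curve $x\mapsto(x,tx)$, where $t>0$, has two conformal coordinates, and its distortion tends to $1$ as $t\to0$.
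\end{remark}

The case $K=1$ is the Liouville theorem \cite[Theorem 1.5]{HPP}.

\begin{corollary}\label{cor:Liouville}
For $n\ge3$, one coordinate map of a non-constant calibrated curve $M\to N$ is conformal and the others are constant.
\end{corollary}

\subsection{Local embeddings}

The \emph{linear dilatation} of a locally injective map $F\colon M\to N$ at $p\in M$ is
\[
H_F(p)=\limsup_{r\to0}\frac{\max_{d(x,p)=r}d(F(x),F(p))}{\min_{d(x,p)=r}d(F(x),F(p))}.
\]
The remaining main result of \cite{HPP}, Theorem 1.6 there, is a step towards stability in the original proof. Here it is a consequence.

\begin{corollary}\label{cor:embedding}
Given $n\ge3$, $k\ge1$, and $H>1$, there is $\varepsilon=\varepsilon(n,k,H)>0$ such that every non-constant $(1+\varepsilon)$-quasiregular $\vol_N^\times$-curve $F\colon M\to N$ is a local embedding with $H_F\le H$ at every point.
\end{corollary}

Ikonen and Pankka \cite{IP} have extended the Euclidean case of this result to other calibrations with the Liouville property. For the existence of a dominating coordinate, we know of no proof other than the one in \cite{HPP}. It passes through $C^{1,\alpha}$-regularity of $n$-harmonic maps, normal families of curves, an adaptation to curves of Iwaniec's stability method \cite{Iwaniec}, a piecewise linear approximation theorem of Kopylov type, and a weak limit. We use none of these steps and no result from \cite{HPP}.

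\subsection*{Outline of the proofs}

Linear algebra shows that, at almost every point, one of the differentials $Df_i$ dominates all the others together. The difficulty is to show that this index does not depend on the point.

In charts, consider the maps $R_1f_1+\cdots+R_kf_k$ with $R_j\in\SO(n)$. Whichever term dominates at a point, it is sense-preserving and of bounded distortion. So all these maps are quasiregular. Since $\SO(n)^k$ is connected and compact, they are all injective in a common neighborhood of each point at which $f_1+\cdots+f_k$ does not branch. In such a neighborhood,
\[
|f_i(x)-f_i(y)|\ne\sum_{j\ne i}|f_j(x)-f_j(y)|\quad\text{for }x\ne y,
\]
because otherwise the increments could be rotated so as to cancel. The set of pairs $x\ne y$ is connected, so the same side is always the larger one. Hence the index cannot change.

Several ideas here have precedents. Pankka \cite{Pankka} studied curves for simple forms by projecting them to quasiregular maps, and a pointwise dominating index appears in \cite[Proposition 8.1]{HPP}. Families of quasiregular maps are used to separate sets of $2\times2$ gradients by Faraco and Sz\'ekelyhidi \cite{FS} and by Kirchheim and Sz\'ekelyhidi \cite{KS}. Kovalev, Onninen, and Rajala \cite{KOR} obtain local injectivity by deforming a map within such a family. Proving that an index is locally constant off a branch set is the strategy of Guerra and Tione \cite{GT} for quasiregular gradient maps, a problem that goes back to \v Sver\'ak. The new point is the use of the rotated sums.

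\section{Preliminaries on quasiregular mappings}\label{sec:prelim}

In this section, we list the classical results that we use. Let $\Omega\subset\R^n$ be a domain, $n\ge2$, and let $g\colon\Omega\to\R^n$ be a non-constant quasiregular map. Its \emph{branch set} $B_g$ consists of the points at which $g$ is not a local homeomorphism.

\begin{enumerate}
\item[(A)] The map $g$ is open, $J_g>0$ almost everywhere, and $\Omega\setminus B_g$ is a connected open set of full measure in $\Omega$. See \cite[Theorems I.4.1 and II.7.4]{Rickman} and, for connectedness, the Chernavskii--V\"ais\"al\"a theorem \cite{Vaisala-66}.
\item[(B)] If $g$ is injective, it maps null sets to null sets. In this case, for each continuous $F\in W^{1,n}_\loc(\Omega,\R^m)$, the map $\Phi=F\circ g^{-1}$ belongs to $W^{1,n}_\loc(g\Omega,\R^m)$, and $D\Phi(g(x))Dg(x)=DF(x)$ for almost every $x$. See \cite{BI} or \cite[Chapter 5]{HK}.
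\item[(C)] For $n\ge3$, there is $Q_0=Q_0(n)>1$ such that $B_g=\emptyset$ if $g$ is $Q_0$-quasiregular. See \cite[Theorem 4.6]{MRV} or \cite[Theorem VI.8.14]{Rickman}.
\end{enumerate}

The existence of the dominating coordinate uses only (A) and (B). Statement (C) is the case $k=1$ of the last assertion of Theorem \ref{thm:main}. As in \cite{HPP}, it is applied to $f_{i_0}$ after this map is known to be quasiregular. We use (B) through the following lemma.

\begin{lemma}\label{lem:Lipschitz}
Let $g\colon\Omega\to\R^n$ be quasiregular and let $F\in W^{1,n}_\loc(\Omega,\R^m)$ be continuous. Suppose that $|DF(x)v|\le C|Dg(x)v|$ for almost every $x\in\Omega$ and all $v\in\R^n$. If $g$ is injective near $x_0$, then $x_0$ has a neighborhood $U$ in which $g$ is injective and
\[
|F(x)-F(y)|\le C|g(x)-g(y)|\quad\text{for all }x,y\in U.
\]
\end{lemma}

\begin{proof}
Choose a neighborhood $U$ which $g$ maps homeomorphically onto a ball. By (A) and (B), $F\circ(g|_U)^{-1}$ is a continuous Sobolev map on this ball whose differential has norm at most $C$ almost everywhere. Hence it is $C$-Lipschitz.
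\end{proof}

\section{Dominating indices of linear maps}\label{sec:linear}

In this section, $L=(L_1,\ldots,L_k)\colon\R^n\to(\R^n)^k$ is a linear map. For $Q\ge1$, we say that an index $i$ is \emph{$Q$-dominating for $L$} if
\[
\norm{L}^n\le Q\det L_i.
\]
The first lemma provides such an index.

\begin{lemma}\label{lem:existence}
Let $n\ge3$. If $\norm{L}^n\le K\sum_i\det L_i$, then $L$ has a $K^{n/(n-2)}$-dominating index.
\end{lemma}

\begin{proof}
We may assume that $\norm{L}=1$, so that $d=\max_i\det L_i>0$. By the inequalities of Hadamard and of the arithmetic and geometric means,
\[
\sum_{i=1}^k|\det L_i|^{2/n}\le\sum_{i=1}^k\frac1n\sum_{m=1}^n|L_ie_m|^2=\frac1n\sum_{m=1}^n|Le_m|^2\le1.
\]
Since $\det L_i\le d^{1-2/n}|\det L_i|^{2/n}$ for every $i$, we get $1/K\le d^{1-2/n}$.
\end{proof}

The second lemma shows that a dominating coordinate outweighs the others in every direction. For $Q$ satisfying \eqref{eq:Q}, we set
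\[
c=c(k,Q)=\frac{1-\sqrt{(k-1)(Q^2-1)}}{Q}>0.
\]

\begin{lemma}\label{lem:gap}
Let $Q\ge 1$ satisfy \eqref{eq:Q} and let $i$ be $Q$-dominating for $L$. Then, for every unit vector $v\in\R^n$,
\begin{equation}\label{eq:sizes}
|L_iv|\ge Q^{-1}\norm{L},\qquad\sum_{j\ne i}|L_jv|^2\le(1-Q^{-2})\norm{L}^2,
\end{equation}
and
\begin{equation}\label{eq:gap}
|L_iv|-\sum_{j\ne i}|L_jv|\ge c\norm{L}.
\end{equation}
In particular, a non-zero $L$ has at most one $Q$-dominating index.
\end{lemma}

\begin{proof}
We may assume that $\norm{L}=1$. The singular values of $L_i$ are at most $1$ and their product is at least $1/Q$, so each of them is at least $1/Q$. Together with $\sum_j|L_jv|^2\le1$, this gives \eqref{eq:sizes}. Now \eqref{eq:gap} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{The dominating index is constant}\label{sec:Euclidean}

In this section, we prove the Euclidean result behind Theorem \ref{thm:main}.

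\begin{theorem}\label{thm:Euclidean}
Let $n\ge2$, let $Q\ge1$ satisfy \eqref{eq:Q}, and let $\Omega\subset\R^n$ be a domain. Let $F=(f_1,\ldots,f_k)\colon\Omega\to(\R^n)^k$ be a non-constant continuous map in $W^{1,n}_\loc$ such that $DF(x)$ has a $Q$-dominating index for almost every $x$. Then $DF\ne0$ almost everywhere, and one index is $Q$-dominating for $DF(x)$ at almost every $x\in\Omega$.
\end{theorem}

Let $\cR$ be the set of linear maps $R\colon(\R^n)^k\to\R^n$ of the form
\[
R(w_1,\ldots,w_k)=R_1w_1+\cdots+R_kw_k,\qquad R_1,\ldots,R_k\in\SO(n).
\]
It is compact and connected, and $\norm{R}\le\sqrt k$ for $R\in\cR$. We write $g_R=R\circ F$. The main step is the following lemma.

\begin{lemma}\label{lem:injective}
Under the assumptions of Theorem \ref{thm:Euclidean}, $DF\ne0$ almost everywhere. Moreover, there is a connected open set $\Omega'\subset\Omega$ of full measure such that each $x_0\in\Omega'$ is the center of a ball $B\subset\Omega'$ in which all the maps $g_R$, $R\in\cR$, are injective.
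\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Euclidean} assuming Lemma \ref{lem:injective}]
Let $B$ be a ball as in the lemma. Since $n\ge2$, the set $X=\{(x,y)\in B\times B\colon x\ne y\}$ is connected. For each index $i$, define a continuous function on $X$ by
\[
\Delta_i(x,y)=|f_i(x)-f_i(y)|-\sum_{j\ne i}|f_j(x)-f_j(y)|.
\]
Given $(x,y)\in X$, we may rotate $f_i(x)-f_i(y)$ to a non-negative multiple of $e_1$ and each of the other increments to a non-positive multiple of $e_1$. This gives $R\in\cR$ with
\[
g_R(x)-g_R(y)=\Delta_i(x,y)e_1.
\]
As $g_R$ is injective in $B$, we have $\Delta_i(x,y)\ne0$. Thus each $\Delta_i$ has constant sign on $X$. At most one of these signs is positive, since $\Delta_i+\Delta_j\le0$ for $i\ne j$.

The map $F$ is absolutely continuous on almost all lines parallel to $e_1$. Hence, at almost every $x\in B$, the map $L=DF(x)$ is non-zero, it has a $Q$-dominating index $i$, and $Le_1$ is the classical partial derivative of $F$. At such a point, \eqref{eq:gap} gives
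\[
\lim_{t\searrow0}\frac{\Delta_i(x+te_1,x)}{t}=|L_ie_1|-\sum_{j\ne i}|L_je_1|>0.
\]
So $i$ is the unique index for which $\Delta_i$ is positive, and it does not depend on $x$.

The dominating index is therefore almost everywhere constant in a neighborhood of each point of $\Omega'$. Since $\Omega'$ is connected and has full measure, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:injective}]
We show first that each $g_R$ is quasiregular. Let $x$ be a point at which $L=DF(x)$ is non-zero and has a $Q$-dominating index $i$. By \eqref{eq:gap}, the maps
\[
A_t=R_iL_i+t\sum_{j\ne i}R_jL_j,\qquad0\le t\le1,
\]
satisfy $|A_tv|\ge c\norm{L}|v|$ for all $v$. In particular, they are invertible. Since $\det A_0>0$, also $A_1=Dg_R(x)$ has positive determinant, and so $\det A_1\ge c^n\norm{L}^n$. Thus, almost everywhere and for all $v\in\R^n$,
\begin{equation}\label{eq:sum}
\norm{Dg_R}^n\le(\sqrt k/c)^nJ_{g_R}\quad\text{and}\quad|Dg_R\,v|\ge c\norm{DF}|v|,
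\end{equation}
both inequalities being trivial where $DF=0$. Hence $g_R$ is quasiregular and non-constant. Applying (A) to $g=f_1+\cdots+f_k$, we see that $DF\ne0$ almost everywhere and that $\Omega'=\Omega\setminus B_g$ is a connected open set of full measure.

Now fix $x_0\in\Omega'$, and let $\Gamma$ be the set of those $R\in\cR$ for which $g_R$ is injective near $x_0$. It is non-empty by the choice of $\Omega'$. Let $R\in\Gamma$. By \eqref{eq:sum} and Lemma \ref{lem:Lipschitz}, $x_0$ has a neighborhood $U_R$ in which $g_R$, and hence $F$, is injective and
\[
|g_R(x)-g_R(y)|\ge c|F(x)-F(y)|.
\]
If $S\in\cR$ and $\norm{S-R}<c$, then, for distinct $x,y\in U_R$,
\[
|g_S(x)-g_S(y)|\ge(c-\norm{S-R})|F(x)-F(y)|>0.
\]
So $g_S$ is injective in $U_R$. Since $c$ does not depend on $R$, the set $\Gamma$ is both open and closed in $\cR$, and thus $\Gamma=\cR$. Finally, cover $\cR$ by finitely many open balls of radius $c$ with centers $R\in\cR$, and take $B\subset\Omega'$ inside the intersection of the corresponding sets $U_R$.
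\end{proof}

\section{Proofs of the main results}

We pass to manifolds by means of normal coordinates. Let $F\colon M\to N$ be a $K$-quasiregular $\vol_N^\times$-curve, let $Q=K^{n/(n-2)}$, and let $\lambda>1$. Given $p\in M$, take positively oriented normal coordinates $(U,\varphi)$ centered at $p$ and $(V_j,\psi_j)$ centered at $f_j(p)$. We choose them so small that $f_jU\subset V_j$ and that all singular values of $D\varphi$ and $D\psi_j$ lie in $[1/\lambda,\lambda]$, with $U$ a geodesic ball. Set
\[
G=(G_1,\ldots,G_k),\qquad G_j=\psi_j\circ f_j\circ\varphi^{-1},\qquad Q'=\lambda^{4n}Q.
\]
The lemmas of Section \ref{sec:linear} apply to $DF(x)$ in positively oriented orthonormal bases. If $i$ is $Q$-dominating for $DF(x)$, then, at the corresponding points,
\begin{equation}\label{eq:chart}
\norm{DG}^n\le\lambda^{2n}\norm{DF}^n\le\lambda^{2n}QJ_{f_i}\le Q'J_{G_i},
\end{equation}
that is, $i$ is $Q'$-dominating for $DG(\varphi(x))$.

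\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\lambda$ so that $Q'$ still satisfies \eqref{eq:Q}. By Lemma \ref{lem:existence}, $DF$ has a $Q$-dominating index almost everywhere. By \eqref{eq:chart} and Theorem \ref{thm:Euclidean}, each chart $U$ as above is of one of two kinds. Either $F$ is constant in $U$, and we give $U$ the label $0$. Or $DG\ne0$ almost everywhere and one index $i$ is $Q'$-dominating for $DG$ almost everywhere, and we give $U$ the label $i$. In the second case, \eqref{eq:chart} and the uniqueness in Lemma \ref{lem:gap} show that $i$ is the $Q$-dominating index of $DF\ne 0$ almost everywhere in $U$.

Overlapping charts therefore have the same label. Since $M$ is connected and $F$ is non-constant, all charts have the same label $i_0\ne0$. This proves \eqref{eq:main}. As $\norm{Df_{i_0}}\le\norm{DF}$ and $J_{f_{i_0}}\le\norm{Df_{i_0}}^n$, the map $f_{i_0}$ is $Q$-quasiregular and the first estimate in \eqref{eq:estimates} holds. The second estimate and the uniqueness of $i_0$ follow from Lemma \ref{lem:gap}.

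If $Q<Q_0$, with $Q_0$ as in (C), we may also take $Q'<Q_0$. In each chart, $G_{i_0}$ is then a non-constant $Q_0$-quasiregular map, and hence a local homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Liouville}]
Here $Q=1$. By \eqref{eq:estimates}, the maps $f_j$ with $j\ne i_0$ are constant. The map $f_{i_0}$ is a $1$-quasiregular local homeomorphism, and such maps are smooth and conformal by Ferrand's theorem \cite{Ferrand}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:embedding}]
We recall first a standard fact on mappings of $\R^n$: for each $h>1$ there is $Q_1=Q_1(n,h)>1$ such that injective $Q_1$-quasiregular maps have linear dilatation at most $h$ everywhere. Indeed, otherwise we could compose counterexamples with similarities to obtain quasiconformal embeddings $u_m\colon B^n(0,m)\to\R^n$, with distortion tending to $1$, which fix $0$ and $e_1$ and satisfy $\max_{|x|=1}|u_m(x)|>h$. By the compactness theorem for quasiconformal maps \cite[Sections 19--21 and 37]{Vaisala}, a subsequence converges locally uniformly to a $1$-quasiconformal embedding $\R^n\to\R^n$ fixing $0$ and $e_1$. By Liouville's theorem the limit is orthogonal, which is a contradiction.

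Let $h=\sqrt H$ and $K=1+\varepsilon$. Choose $\varepsilon$ and $\lambda$ so that $Q'$ satisfies \eqref{eq:Q} and $Q'<\min\{Q_0,Q_1,h\}$. By Theorem \ref{thm:main}, $f_{i_0}$ is a local homeomorphism, so $F$ is a local embedding. Let $p\in M$ and let $G$ be as above. By \eqref{eq:chart} and \eqref{eq:sizes}, $|DG\,v|\le Q'|DG_{i_0}v|$ almost everywhere. Since $G(0)=0$, Lemma \ref{lem:Lipschitz} gives
\[
|G_{i_0}(z)|\le|G(z)|\le Q'|G_{i_0}(z)|
\]
for $z$ near $0$. Normal coordinates preserve small distances from the center. Therefore
\[
H_F(p)=H_G(0)\le Q'H_{G_{i_0}}(0)\le h^2=H.\qedhere
\]
\end{proof}

\end{document}
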